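\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,parskip,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\title{Infinitely many regimes for partially shattering permutations}
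\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many permutations of $\set{1,\dots,n}$ are needed so that every subset of size $k$ appears in at least $t$ different orders? Gir\~ao, Michel, and Tamitegama proved that this number $f_k(n,t)$ is $\Theta(\log n)$ for $t>2^{k-1}$ and conjectured that it is $o(\log n)$ otherwise. They also asked whether its order of growth is always $1$, $\log\log n$, $\sqrt{\log n}$, or $\log n$.

We prove their conjecture with a power saving: for every $k$ there is $c_k>0$ with $f_k(n,2^{k-1})=\cO((\log n)^{1-c_k})$. We also show that $c_k$ must tend to zero as $k$ grows. This answers their question in the negative and shows that there are infinitely many regimes.
\end{abstract}

\section{Introduction}

A family of permutations of $[n]=\set{1,\dots,n}$ \emph{$t$-shatters} a set $X\subseteq[n]$ if the elements of $X$ appear in at least $t$ different orders among its members. For $t\le k!$, we write $f_k(n,t)$ for the size of a smallest family that $t$-shatters every subset of size $k$.

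The study of this function goes back to Spencer~\cite{Spe}, whose work gives $f_k(n,k!)=\Theta(\log n)$ and $f_k(n,t)=\Theta(\log\log n)$ for $3\le t\le k$. F\"uredi~\cite{Fur} asked, for a more general class of problems, whether any order of growth other than $1$, $\log\log n$, and $\log n$ can occur. Johnson and Wickes~\cite{JW} showed that no other order occurs for $f_3(n,t)$, and that $f_k(n,t)=\Theta(\log n)$ once $t>2(k-1)!$. Gir\~ao, Michel, and Tamitegama~\cite{GMT} then discovered a fourth regime. To our knowledge, their classification is the strongest previous result.

\begin{theorem}[Gir\~ao, Michel, Tamitegama]\label{thm:gmt}
For every $k\ge4$,
\[
f_k(n,t)=\begin{cases}
t & \text{for } t\le2,\\
\Theta(\log\log n) & \text{for } 3\le t\le 2^{\ceil{\log_2k}},\\
\Theta(\sqrt{\log n}) & \text{for } 2^{\ceil{\log_2k}}<t\le\min\set{2k,2^{\ceil{\log_2k}}+4},\\
\Theta(\log n) & \text{for } 2^{k-1}<t\le k!.
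\end{cases}
\]
\end{theorem}

Between the last two cases, the known bounds were $\Omega(\sqrt{\log n})$ and $\cO(\log n)$. In particular, no family of size $o(\log n)$ was known for any $t>2k$. Two problems about this range were posed in~\cite{GMT}.

\begin{conjecture}[Gir\~ao, Michel, Tamitegama]\label{conj}
If $k\ge3$ and $t\le2^{k-1}$, then $f_k(n,t)=o(\log n)$.
\end{conjecture}

\begin{question}[Gir\~ao, Michel, Tamitegama]\label{ques}
Does $f_k(n,t)$ always lie in one of the four regimes of Theorem~\ref{thm:gmt}?
\end{question}

We prove Conjecture~\ref{conj} in a stronger form and give a negative answer to Question~\ref{ques}.

\begin{theorem}\label{thm:main}
For every $k\ge4$ there is $c_k>0$ such that
\[
f_k(n,t)=\begin{cases}
\cO((\log n)^{1-c_k}) & \text{for } t\le2^{k-1},\\
\Theta(\log n) & \text{for } 2^{k-1}<t\le k!.
\end{cases}
\]
If $k\ge12$, then $f_k(n,2^{k-1})$ lies in none of the four regimes of Theorem~\ref{thm:gmt}. Moreover, there are $k_1<k_2<\cdots$ such that $f_{k_i}(n,2^{k_i-1})=o(f_{k_{i+1}}(n,2^{k_{i+1}-1}))$ for all $i$.
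\end{theorem}

The logarithmic case is part of Theorem~\ref{thm:gmt}. The rest follows from two lower bounds and one upper bound. The first lower bound goes beyond $\sqrt{\log n}$ already when $t$ is subexponential in $k$.

\begin{theorem}\label{thm:range}
If $k\ge12$, then $f_k(n,2^{k-1})=\Omega((\log n)^{2/3})$. If $r\ge1$ is an integer and $k^{4\sqrt{rk}}<t\le k!$, then $f_k(n,t)=\Omega((\log n)^{r/(r+1)})$.
\end{theorem}

The lower bound $\Omega(\sqrt{\log n})$ in~\cite{GMT} comes from a configuration on which all permutations of the family are synchronised. For larger families, we find configurations on which all but a small fraction of the permutations are synchronised. We then choose several of them so that no permutation is an exception too often.

For $t=2^{k-1}$ we can do much better by letting each configuration deal only with the exceptions left by the previous one.

\begin{theorem}\label{thm:top}
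Let $k$ be sufficiently large and $h=\floor{\frac14\sqrt{k/\log_2k}}$. Then, $f_k(n,2^{k-1})=\Omega((\log n)^{1-2^{-h}})$.
\end{theorem}

Finally, we show that the exponent stays below $1$ for each fixed $k$.

\begin{theorem}\label{thm:upper}
For every $k\ge3$ there is $c_k>0$ with $f_k(n,2^{k-1})=\cO((\log n)^{1-c_k})$.
\end{theorem}

As in~\cite{GMT}, we encode the elements of $[n]$ as strings and sort them lexicographically. To order different parts of a set independently, we let each comparison depend on a short hash of the information that has already been sorted. Hashes can collide. Our main observation is that a collision can itself be exploited, because it lets us control the position at which the colliding strings are compared.

Several ingredients have earlier sources. Splitting strings into blocks at many scales is the basis of the colouring of Conlon, Fox, Lee, and Sudakov~\cite{CFLS1} for the Erd\H{o}s--Gy\'arf\'as problem, and was recently used by Zhang~\cite{Zha} for odd-Ramsey numbers. Letting one direction repair the collisions of another is inspired by the construction for the grid Ramsey problem in~\cite{CFLS2}. Our hashes use the designs of Nisan and Wigderson~\cite{NW}. They are modelled on the dense graphs covered by large induced matchings of Alon, Moitra, and Sudakov~\cite{AMS} and on their use in coded caching~\cite{STD}.

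Section~\ref{sec:lower} contains the proofs of Theorems~\ref{thm:range} and~\ref{thm:top}, and Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:upper}. Section~\ref{sec:open} discusses what remains unknown.

\textbf{Notation.} We treat a permutation $\rho$ as a total order $<_\rho$, and write $A<_\rho B$ if all elements of $A$ precede all elements of $B$. We say that $\rho$ \emph{separates} $A$ and $B$ if $A<_\rho B$ or $B<_\rho A$. Throughout, $L=\ceil{\log_2n}$ and $n$ is sufficiently large. Implicit constants may depend on $k$ and on other fixed parameters, but never on $n$.

\section{Lower bounds}\label{sec:lower}

In this section, $\cP$ is a family of $m$ permutations of $[n]$, where $2\le m\le L^{1-\delta}$ for some fixed $\delta>0$. We look for a set of size $k$ on which $\cP$ induces few orders.

By \cite[Lemma 2.1]{GMT}, every set $Z\subseteq[n]$ has two disjoint subsets of size at least $\floor{\abs{Z}/2^{m+1}}$ that are separated by all permutations of $\cP$. Applying this $k$ times gives disjoint sets $Z_1,\dots,Z_k$ of size at least $2^{L/2}$ such that every $\rho\in\cP$ separates $Z_i$ and $Z_{i+1}\cup\dots\cup Z_k$ for all $i<k$. We fix these sets. They have the following property.
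\begin{enumerate}[label=($\ast$)]
\item If $X_i\subseteq Z_i$ for $i\in[b]$, and $\cP$ induces $T$ different tuples of orders on $(X_1,\dots,X_b)$, then $\cP$ induces at most $2^{b-1}T$ orders on $X_1\cup\dots\cup X_b$.
\end{enumerate}

Inside the sets $Z_i$, we will settle for subsets that are separated by most permutations. A \emph{weighting} assigns an integer $d_\rho\ge2\log_2m$ to each $\rho\in\cP$. We write $d(\cQ)=\sum_{\rho\in\cQ}d_\rho$ for $\cQ\subseteq\cP$, and $d=d(\cP)$. For non-empty sets $Y$ and $Y'$, let $\cB(Y,Y')$ consist of the permutations of $\cP$ that do not separate them. In particular, $\cB(Y,Y)=\cP$.

\begin{lemma}\label{lem:cells}
Fix a weighting, and let $Z\subseteq[n]$ be a non-empty set whose size is divisible by $2^d$. Then, $Z$ can be partitioned into $2^d$ cells of equal size such that two independent uniformly random cells $Y$ and $Y'$ satisfy
\[
\mathbb{P}\bigl(d(\cB(Y,Y'))>4W\bigr)\le6\cdot2^{-W}\qquad\text{for all }W\ge0.
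\]
\end{lemma}

\begin{proof}
Start with the single part $Z$. For each $\rho\in\cP$ in turn, cut every current part into $2^{d_\rho}$ pieces of equal size that are consecutive under $\rho$. The final parts are the cells. A uniformly random cell is obtained by choosing a uniformly random piece at every stage.

Let $I_\rho(Y)$ be the smallest interval of $\rho$ that contains $Y$. Let $\cB_1$ consist of those $\rho$ for which the $\rho$-smallest element of $Y$ lies in $I_\rho(Y')$, and define $\cB_2$ with the roles of $Y$ and $Y'$ exchanged. Then, $\cB(Y,Y')=\cB_1\cup\cB_2$.

Condition on $Y$. At the stage of $\rho$, the $2^{d_\rho}$ pieces available for $Y'$ span disjoint intervals of $\rho$, so at most one choice can lead to $\rho\in\cB_1$. Hence, $\mathbb{P}(\cQ\subseteq\cB_1)\le2^{-d(\cQ)}$ for every $\cQ\subseteq\cP$, and
\[
\mathbb{E}\,2^{d(\cB_1)/2}\le\sum_{\cQ\subseteq\cP}2^{-d(\cQ)/2}=\prod_{\rho\in\cP}\bigl(1+2^{-d_\rho/2}\bigr)\le(1+1/m)^m<3.
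\]
Markov's inequality gives $\mathbb{P}(d(\cB_1)>2W)\le3\cdot2^{-W}$, and the same holds for $\cB_2$.
\end{proof}

We use these cells to build configurations that most permutations order in very few ways. A \emph{$g$-cube} is a collection $(y_\sigma)_{\sigma\in\set{0,1}^g}$ of distinct elements. For $g\ge1$, its two \emph{halves} are the $(g-1)$-cubes obtained by fixing $\sigma_1$. A permutation $\rho$ is \emph{lexicographic} on the cube if there is $\tau\in\set{0,1}^g$ such that, whenever $\sigma$ and $\sigma'$ first differ in position $i$, we have $y_\sigma<_\rho y_{\sigma'}$ exactly when $\sigma_i=\tau_i$. So, a $g$-cube has only $2^g$ lexicographic orders.

\begin{lemma}\label{lem:cube}
For every $g\ge0$ there is a constant $C_g$ such that the following holds for every weighting with $d>C_gm$. Every $Z\subseteq[n]$ with $\abs{Z}\ge2^{gd}$ contains a $g$-cube such that the permutations of $\cP$ that are not lexicographic on it have total weight at most $C_gm$. If $g\ge1$, every $\rho\in\cP$ orders the two halves of this cube in the same way.
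\end{lemma}

\begin{proof}
We use induction on $g$, starting with $C_0=0$. For $g\ge1$, let $F=(2^{g-1})!$ and $C_g=C_{g-1}+4\log_2F+12$. We may assume that $\abs{Z}=2^{gd}$. Partition $Z$ by Lemma~\ref{lem:cells} and find a $(g-1)$-cube in each cell by induction. Colour each cell by the list of orders that the permutations of $\cP$ induce on its cube, viewed as orders of $\set{0,1}^{g-1}$.

There are at most $F^m$ colours, so two independent random cells have the same colour with probability at least $F^{-m}$. This exceeds $6\cdot2^{-W}$ for $W=m\log_2F+3$. Thus, there are cells $Y$ and $Y'$ of the same colour with $d(\cB(Y,Y'))\le4W\le(C_g-C_{g-1})m$. As this is less than $d$, the cells are distinct, and their cubes form the halves of a $g$-cube. A permutation is lexicographic on this cube whenever it is lexicographic on the first half and lies outside $\cB(Y,Y')$.
\end{proof}

By increasing the weight of a permutation each time it is an exception, we can spread the exceptions over several cubes.

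\begin{lemma}\label{lem:spread}
For all $g,r\ge1$ and $h\in[k]$ there is $c>0$ such that the following holds if $m\le cL^{r/(r+1)}$. There are $g$-cubes $X_i\subseteq Z_i$ for $i\in[h]$ such that every $\rho\in\cP$ fails to be lexicographic on fewer than $r$ of them and orders the two halves of each of them in the same way.
\end{lemma}

\begin{proof}
Let $K=L/m$. Suppose that $X_1,\dots,X_i$ have been chosen and that $\rho$ is not lexicographic on $e_\rho$ of them. Put $\Phi_i=\sum_{\rho\in\cP}K^{e_\rho}$, so that $\Phi_0=m$, and use the weighting
\[
d_\rho=\ceil*{\frac{L}{4g}\cdot\frac{K^{e_\rho}}{\Phi_i}+2\log_2m}.
\]
Since $m\log m=o(L)$, we have $C_gm<d\le L/(2g)$. So, Lemma~\ref{lem:cube} gives a cube $X_{i+1}\subseteq Z_{i+1}$. The family $\cB$ of permutations that are not lexicographic on it satisfies
\[
\sum_{\rho\in\cB}K^{e_\rho}\le\frac{4g\Phi_i}{L}\,d(\cB)\le\frac{4gC_g\Phi_i}{K}.
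\]
Hence, $\Phi_{i+1}\le(1+4gC_g)\Phi_i$, and so $\Phi_h\le Cm$ for $C=(1+4gC_g)^h$. If $e_\rho\ge r$ at the end for some $\rho$, then $K^r\le Cm$, that is, $m^{r+1}\ge L^r/C$. This is impossible if $c$ is small enough.
\end{proof}

Our first lower bound now follows by counting orders.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $k\ge12$ and $m\le cL^{2/3}$. Apply Lemma~\ref{lem:spread} with $g=2$, $h=3$, and $r=2$, and add one element from each of $Z_4,\dots,Z_{k-9}$ to obtain a set of size $k$. A $2$-cube has $12$ orders in which its halves are ordered in the same way, and $4$ of these are lexicographic. By~($\ast$), the number of orders that $\cP$ induces on our set is at most
\[
2^{k-10}(4^3+3\cdot8\cdot4^2)=448\cdot2^{k-10}<2^{k-1}.
\]

Now let $k^{4\sqrt{rk}}<t\le k!$, which forces $k>16r$, and let $m\le cL^{r/(r+1)}$. Choose $G=2^g$ with $\sqrt{k/r}\le G<2\sqrt{k/r}$, and apply Lemma~\ref{lem:spread} with $h=\ceil{k/G}\le2\sqrt{rk}$. The union of the cubes has at least $k$ elements. There are at most $2^h$ possibilities for the set of cubes on which a permutation is not lexicographic. By~($\ast$), the number of orders that $\cP$ induces on the union is therefore at most
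\[
2^{h-1}\cdot2^h\cdot(G!)^{r-1}G^h\le(4G)^hG^{Gr}\le(16k)^{2\sqrt{rk}}\le k^{4\sqrt{rk}}<t.
\]
So, no subset of the union is $t$-shattered.
\end{proof}

For Theorem~\ref{thm:top}, we synchronise only a subfamily $\cQ\subseteq\cP$. This reduces the fraction of exceptions from $\cO(m/L)$ to $\cO(\abs{\cQ}/L)$. However, we must now make sure that the other permutations do not induce too many orders.

\begin{lemma}\label{lem:rows}
For every $s\ge1$ there is $C\ge1$ such that the following holds. Let $\cQ\subseteq\cP$, and let $Z\subseteq[n]$ have size at least $2^{L/2}$. Then, there are a set $X\subseteq Z$ of size $2s$ and a family $\cQ'\subseteq\cQ$ with $\abs{\cQ'}\le C\abs{\cQ}^2/L$ such that $\cQ\setminus\cQ'$ induces at most $2^s$ orders on $X$, and $\cP$ induces at most $(4s)^62^{2s-1}$ orders on $X$.
\end{lemma}

\begin{proof}
We may assume that $q=\abs{\cQ}\ge1$. Let $d_\rho=\ceil{L/(8sq)}$ for $\rho\in\cQ$, and $d_\rho=\ceil{L/(8sm)}$ otherwise. This is a weighting with $d\ge L/(8s)$ and $sd+1\le L/2$, so we may assume that $\abs{Z}=2^{sd+1}$. Regard $Z$ as the cell of depth $0$, and for $i\in[s]$ use Lemma~\ref{lem:cells} to partition each cell of depth $i-1$ into cells of depth $i$. The cells of depth $s$ have two elements. We call them \emph{rows} and write $a=\set{a^1,a^2}$. The \emph{orientation} of $a$ under $\rho$ records whether $a^1<_\rho a^2$.

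We construct rows $a_1,\dots,a_s$, sets of rows $R_0\supseteq\dots\supseteq R_s$, and families $\cT_0\subseteq\dots\subseteq\cT_s$ of size $\cO(q)$. The set $R_i$ will lie in one cell of depth $i$ and contain a $2^{-\cO(q)}$ fraction of its rows. Start with the set $R_0$ of all rows and with $\cT_0=\cQ$.

In step $i$, take a largest subset of $R_{i-1}$ whose rows have a common orientation under each $\rho\in\cT_{i-1}$. As $q=o(d)$, it has at least two rows. Split it into two sets $A$ and $B$ whose sizes are as equal as possible. For each $\rho\in\cT_{i-1}$ and $\alpha,\beta\in\set{1,2}$ in turn, compare the medians of $\set{a^\alpha:a\in A}$ and $\set{b^\beta:b\in B}$ under $\rho$, and discard at most half of each of $A$ and $B$ so that $\rho$ separates these two sets.

Afterwards, $A$ and $B$ each contain a fraction at least $\eta=2^{-\cO(q)}$ of the rows of the current cell. Among its subcells of depth $i$, a fraction at least $\eta$ contain a row of $A$, and a fraction at least $\eta/2$ have at least an $\eta/2$ fraction of their rows in $B$. By Lemma~\ref{lem:cells} with $W=\log_2(13/\eta^2)$, there are a subcell $Y$ of the first kind and a subcell $Y'$ of the second kind such that $\cB_i=\cB(Y,Y')$ has weight $\cO(q)$. Let $a_i$ be a row of $A$ in $Y$, let $R_i$ consist of the rows of $B$ in $Y'$, and let $\cT_i=\cT_{i-1}\cup\cB_i$. This completes the step.

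Let $X=a_1\cup\dots\cup a_s$ and $\cQ'=\cQ\cap(\cB_1\cup\dots\cup\cB_s)$. Our choice of weights gives $\abs{\cQ'}=\cO(q^2/L)$. A permutation in $\cQ\setminus\cQ'$ gives all rows $a_i$ the same orientation and separates each of them from the union of the later ones. This leaves at most $2^s$ orders.

Now let $\rho\in\cP$ be arbitrary. Let $u$ be minimal with $\rho\in\cT_u$, or let $u=s$ if there is no such index. The rows $a_i$ with $i>u$ have a common orientation, say $a_i^1<_\rho a_i^2$. Let $v\ge u$ be minimal with $\set{a_i^1:i>v}<_\rho\set{a_i^2:i>v}$. Build the order of $X$ by inserting $a_s,\dots,a_1$ one after another. Any row can be inserted in at most $(2s)^2$ ways. For $i\notin\set{u,v}$, there are at most four ways to insert $a_i$, for the following reasons.
\begin{itemize}
\item If $i<u$, then $\rho\notin\cB_i$, so $\rho$ separates $a_i$ from the later rows.
\item If $u<i<v$, then $\rho$ does not separate $\set{a_j^1:j>i}$ and $\set{a_j^2:j>i}$. Each element of $a_i$ is separated from both of these sets, and hence from their union. The orientation of $a_i$ is known.
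\item If $i>v$, then for $\alpha=1,2$ we only have to decide whether $a_i^\alpha$ comes before or after $\set{a_j^\alpha:j>i}$.
\end{itemize}
Taking into account the choices of $u$, $v$, and the common orientation, we see that $\cP$ induces at most $2(s+1)^2(2s)^44^s\le(4s)^62^{2s-1}$ orders on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $s=\floor{k/(2h)}$, let $C$ be given by Lemma~\ref{lem:rows}, and suppose that $m<L^{1-2^{-h}}/C$. Put $\cQ_0=\cP$. For $i\in[h]$, apply the lemma to $\cQ_{i-1}$ and $Z_i$ to obtain $X_i\subseteq Z_i$ and $\cQ_i\subseteq\cQ_{i-1}$. By induction, $C\abs{\cQ_i}/L\le(Cm/L)^{2^i}$, and so $\cQ_h=\emptyset$. Thus, every permutation of $\cP$ belongs to $\cQ_{i-1}\setminus\cQ_i$ for some $i\in[h]$.

Extend $X_1\cup\dots\cup X_h$ to a set of size $k$ by adding one element from each of $Z_{h+1},\dots,Z_b$, where $b=k-(2s-1)h$. By~($\ast$), the number of orders that $\cP$ induces on this set is at most
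\[
2^{b-1}\cdot h\cdot2^s\bigl((4s)^62^{2s-1}\bigr)^{h-1}=2^{k-1}\cdot\frac{2h(4s)^{6(h-1)}}{2^s}.
\]
For large $k$, the numerator is at most $(2k)^{6h}\le2^{(7/4)\sqrt{k\log_2k}}$, while $s\ge2\sqrt{k\log_2k}-1$. So, the set is not $2^{k-1}$-shattered.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Fix $k\ge3$. For each set $X$ of size $k$, we will find a chain of partitions that refines $X$ into singletons, such that we can order the subclasses of every class freely and independently. This yields at least $2^{k-1}$ orders.

To see the difficulty, consider the four strings $xy$, $xy'$, $x'y$, and $x'y'$. If we sort by the first half and then by the second, the pairs $\set{xy,xy'}$ and $\set{x'y,x'y'}$ are ordered in the same way. To make them independent, we let the comparison at position $j$ of the second half depend on a short hash $h_j$ of the first half. This fails if $h_j(x)=h_j(x')$ for the position $j$ where $y$ and $y'$ first differ. In that case, we sort by the second half first. We then use the collision to compare $x$ and $x'$ at a position that reveals $j$, where we can afford to consult the $j$th block of the second half.

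The following lemma provides hashes that allow this. We index them by sets of positions.

\begin{lemma}\label{lem:hash}
Let $A,r,\ell$ be positive integers with $\ell\ge2^{2Mr}$, where $M=2^{4A+4}$. Let $\cJ$ be a family of at most $2^{Ar}$ sets with $\emptyset\in\cJ$. Then, there are functions $(h_J)_{J\in\cJ}$ on $\set{0,1}^\ell$ whose values are binary strings of length at most $2k^2\ell2^{-r/6}$, with $h_\emptyset$ constant, and a random family $(\phi_J)_{J\in\cJ}$ of functions from $\set{0,1}^\ell$ to a fixed finite set, with the following property. For every $J\in\cJ$ and every $W\subseteq\set{0,1}^\ell$ of size at most $k$, with probability at least $2^{-r-2}$,
\begin{enumerate}[label=(\alph*)]
\item $\phi_J$ is injective on $W$, and
\item $h_J(w)=h_J(w')$ implies $\phi_{J'}(w)=\phi_{J'}(w')$ for all $J'\ne J$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function from $[r]$ to $[M]$ agrees in more than $r/4$ places with at most $2^rM^{3r/4}=2^{-Ar}M^r$ such functions. Choosing functions greedily and taking their graphs, we obtain sets $S_J\subseteq[r]\times[M]$ of size $r$, for $J\in\cJ$, any two of which share at most $r/4$ elements. Let $\Omega$ be the power set of $[r]\times[M]$, and let
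\[
\Omega_J=\set{\omega\in\Omega:\abs{\omega\cap S_J}\le r/4}.
\]
Hoeffding's inequality gives $\abs{\Omega_J}\le e^{-r/8}\abs{\Omega}\le2^{-r/6}\abs{\Omega}$.

Next, we apply a Reed--Solomon code. Let $b=\ceil{\abs{\Omega}/k^2}$ and $\lambda=\ceil{\ell/b}$. Since $\ell\ge\abs{\Omega}^2$, we have $\abs{\Omega}\le\lambda\le2k^2\ell/\abs{\Omega}$. Identify $\Omega$ with a subset of the field of order $2^\lambda$, and assign distinct polynomials $P_w$ of degree less than $b$ over this field to the strings $w\in\set{0,1}^\ell$. Any two of them agree on fewer than $\abs{\Omega}/k^2$ points. For $J\ne\emptyset$, let $h_J(w)$ be the list of values of $P_w$ on $\Omega_J$. This has length $\lambda\abs{\Omega_J}\le2k^2\ell2^{-r/6}$.

With probability $1/2$, let $\phi_\emptyset$ be the identity and let all other $\phi_J$ be constant. This deals with $J=\emptyset$. Otherwise, let $\phi_\emptyset$ be constant, choose $z,z'\in\Omega$ uniformly and independently, and for $J\ne\emptyset$ define
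\[
\omega_J=(z\setminus S_J)\cup(z'\cap S_J)\qquad\text{and}\qquad\phi_J(w)=P_w(\omega_J).
\]
Fix $J\ne\emptyset$. In the second case, $z\cap S_J=\emptyset$ with probability $2^{-r}$. If this happens, then $\omega_{J'}\cap S_J\subseteq S_{J'}\cap S_J$ for all non-empty $J'\ne J$. So, $\omega_{J'}\in\Omega_J$ and (b) holds. Finally, $\omega_J$ is uniform on $\Omega$ and independent of $z\cap S_J$. Hence, (a) fails with conditional probability at most $\binom{k}{2}/k^2\le1/2$.
\end{proof}

We need these hashes at many scales, so that every set $X$ has a scale at which nothing changes. Define the constants
\[
N=k^k,\quad U=N2^N+1,\quad K=18N,\quad A=2NK^U,\quad M=2^{4A+4},
\]
and let $c_k=1/(4MK^{N(U+1)})$ and $a=\floor{c_k\log_2L}$. For $0\le s<N$ and $u\in[U+1]$, put
\[
r_{s,u}=aK^{s(U+1)+u},\qquad D_s=2^{r_{s,U+1}},\qquad\ell_s=\ceil{L/D_s}.
\]
Our choice of $c_k$ ensures that $2^{2Mr_{s,u}}\le\sqrt L\le\ell_s$. Let $\cJ_s$ be the family of subsets of $[D_s]$ of size at most $N$. Then, $\abs{\cJ_s}\le D_s^{2N}\le2^{Ar_{s,u}}$. So, Lemma~\ref{lem:hash} applies with $r_{s,u}$, $\ell_s$, and $\cJ_s$. We denote the resulting hashes by $h_J^{s,u}$.

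At scale $s$, we cut a string $w\in\set{0,1}^L$ into blocks $w[1],\dots,w[D_s]$ of length $\ell_s$, padding with zeros. For $J\in\cJ_s$, let $H_J^{s,u}(w)$ be the concatenation of
\begin{itemize}
\item the blocks $w[j]$ for $j\in J$, and
\item the hashes $h_J^{s,u'}(w[j])$ for all $j\in[D_s]$ and $u\le u'\le U+1$.
\end{itemize}
Note that $H_\emptyset^{s,u}$ is constant, that $H_J^{s,u}(w)$ determines $H_J^{s,u+1}(w)$, and that
\begin{equation}\label{eq:length}
H_J^{s,u}(w)\text{ has length }\cO(L2^{-r_{s,u}/6}).
\end{equation}

We now define families $\cM_0\subseteq\dots\subseteq\cM_N$ of maps from $[n]$ to $\set{0,1}^L$. Let $\cM_0$ consist of a single injection. To obtain $\cM_{s+1}$, add to $\cM_s$ the maps $\theta[j]\colon x\mapsto\theta(x)[j]$ and $H_J^{s,u}\circ\theta$ for all $\theta\in\cM_s$, $j\in[D_s]$, $J\in\cJ_s$, and $u\in[U+1]$, with their values padded to length $L$. Then, $\abs{\cM_{s+1}}\le D_s^{3N}\abs{\cM_s}$, and induction gives
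\begin{equation}\label{eq:maps}
\abs{\cM_s}\le2^{r_{s,1}}\qquad\text{for all }s<N.
\end{equation}

Given a set $X$, let $E(\theta)$ be the set of pairs $\set{x,y}\subseteq X$ with $\theta(x)\ne\theta(y)$. The next lemma finds the maps by which we will sort $X$. Conditions (i) and (ii) will determine the position at which a pair is compared, and condition (iii) will make different comparisons independent.

\begin{lemma}\label{lem:order}
For every $X\subseteq[n]$ of size $k$ there are $s<N$, $u\in[U]$, $p\le N$, and, for each $i\in[p]$, a map $\theta_i\in\cM_s$, a position $j_i\in[D_s]$, and a set $J_i\in\cJ_s$ with $\abs{J_i}<N$, such that the sets $E_i=E(\theta_1)\cup\dots\cup E(\theta_i)$, with $E_0=\emptyset$, satisfy $E_p=\binom{X}{2}$ and, for all $i\in[p]$,
\begin{enumerate}[label=(\roman*)]
\item $E(\theta_i[j])\subseteq E_{i-1}$ for all $j<j_i$,
\item $E(H_{J_i}^{s,u}\circ\theta_i)\subseteq E_{i-1}$, and
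\item $E_i=E(\theta_i[j_i])\cup\bigcup_{i'<i}E\bigl(H_{J_i\cup\set{j_i}}^{s,u+1}\circ\theta_{i'}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cE_s=\set{E(\theta):\theta\in\cM_s}$. These families are non-empty and nested, and each has at most $N$ members because $X$ has at most $N$ partitions. So, there is $s<N$ with $\cE_s=\cE_{s+1}$.

Call a member of $\cE_s$ \emph{irreducible} if it is non-empty and is not a union of smaller members. Every member is a union of irreducible ones. Let $\Theta\subseteq\cM_s$ contain exactly one map $\theta$ with $E(\theta)=E$ for each irreducible $E$, and order $\Theta$ partially by inclusion of these sets. Then, $p=\abs{\Theta}\le N$, and the sets $E(\theta)$ for $\theta\in\Theta$ cover $\binom X2$. As $\cE_s=\cE_{s+1}$, the following holds.
\begin{enumerate}[label=($\dagger$)]
\item If $\theta\in\Theta$ and $\psi\in\cM_{s+1}$ satisfy $E(\psi)\subsetneq E(\theta)$, then $E(\psi)$ is a union of sets $E(\theta')$ with $\theta'\in\Theta$ strictly below $\theta$.
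\end{enumerate}
For $\theta\in\Theta$, the irreducible set $E(\theta)$ is the union of the sets $E(\theta[j])\in\cE_s$. So, there is a smallest position $j(\theta)$ with $E(\theta[j(\theta)])=E(\theta)$. Let $J^*=\set{j(\theta):\theta\in\Theta}$.

Say that $J\subseteq J^*$ \emph{reads} $\theta\in\Theta$ at $u$ if $E(H_J^{s,u}\circ\theta)=E(\theta)$. If $J$ reads $\theta$ at $u+1$, then it does so at $u$. As there are at most $N2^N=U-1$ pairs $(J,\theta)$, we can fix $u\in[U]$ such that reading at $u$ and at $u+1$ are equivalent for all of them. Observe that $\emptyset$ reads no map, and that $J$ reads $\theta$ whenever $j(\theta)\in J$.

We list the maps of $\Theta$ backwards. Suppose that $\theta_{i+1},\dots,\theta_p$ have been chosen, and let $\Theta'$ be the set of maximal elements among the remaining maps. Choose $J_i\subseteq J^*$ to be inclusion-maximal among the sets that fail to read some map in $\Theta'$. Let $\theta_i$ be such a map, and let $j_i=j(\theta_i)$. Then, $j_i\notin J_i$. It follows that $\abs{J_i}<N$ and, by maximality, that $J_i\cup\set{j_i}$ reads every map in $\Theta'$.

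Since we always remove a maximal element, every map strictly below $\theta_i$ is among $\theta_1,\dots,\theta_{i-1}$. So, (i) follows from~($\dagger$) and the minimality of $j_i$, while (ii) follows from~($\dagger$) and the fact that $J_i$ does not read $\theta_i$. Finally, $E_i$ is the union of the sets $E(\theta)$ for $\theta\in\Theta'$. We have $E(\theta_i)=E(\theta_i[j_i])$, and all other maps in $\Theta'$ are read by $J_i\cup\set{j_i}$ at $u+1$. This proves (iii).
\end{proof}

We can afford to try all sequences $\theta_1,\dots,\theta_p$, but not all choices of $j_i$ and $J_i$. Our random permutations will therefore depend only on the former.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A \emph{plan} consists of $s<N$, $u\in[U]$, and a sequence $\theta_1,\dots,\theta_p\in\cM_s$ with $1\le p\le N$. Fix a plan, and write $r=r_{s,u}$ and $H_J=H_J^{s,u+1}$. For each $i\in[p]$, let $(\phi_J^i)_{J\in\cJ_s}$ be an independent copy of the random family that Lemma~\ref{lem:hash} provides together with the hashes $h_J^{s,u}$.

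A \emph{stage} is a triple $(i,j,J)\in[p]\times[D_s]\times\cJ_s$ with $\abs{J}<N$. Order the stages first by $i$, then by $j$, and then by any fixed order of $\cJ_s$. The \emph{label} of $x\in[n]$ at a stage is
\[
\lambda_{i,j,J}(x)=\Bigl(\phi_J^i\bigl(\theta_i(x)[j]\bigr),\ \bigl(H_{J\cup\set{j}}(\theta_{i'}(x))\bigr)_{i'<i}\Bigr).
\]
For each stage, independently choose a uniformly random total order of all possible labels. Define a permutation $\rho$ of $[n]$ by comparing the labels of two elements at the first stage where they differ. If there is no such stage, use the natural order of $[n]$.

Let $X$ be a set of size $k$ for which Lemma~\ref{lem:order} produces this plan, together with $j_i$, $J_i$, and $E_i$. Let $\Pi_i$ be the partition of $X$ by the values of $(\theta_1,\dots,\theta_i)$. Then, $\Pi_0=\set{X}$ and $\Pi_p$ consists of singletons. Call an order of $X$ \emph{compatible} if every class of every $\Pi_i$ is an interval. A class of $\Pi_{i-1}$ that splits into $b$ classes of $\Pi_i$ contributes a factor $b!\ge2^{b-1}$ to the number of compatible orders. The numbers $b-1$ sum to $k-1$, so there are at least $2^{k-1}$ compatible orders. It suffices to induce all of them.

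Let $x_1,\dots,x_k$ be a compatible order, and write $\lambda_i=\lambda_{i,j_i,J_i}$. Consider the event that, for every $i\in[p]$,
\begin{enumerate}[label=(\arabic*)]
\item the family $(\phi_J^i)_J$ satisfies (a) and (b) of Lemma~\ref{lem:hash} for $J_i$ and $W=\set{\theta_i(x)[j_i]:x\in X}$, and
\item the sequence $\lambda_i(x_1),\dots,\lambda_i(x_k)$ is non-decreasing in the random order of the stage $(i,j_i,J_i)$.
\end{enumerate}
If the first condition holds, then (a) and (iii) show that two elements of $X$ have the same label $\lambda_i$ exactly when they lie in the same class of $\Pi_i$. These classes are intervals, so the second condition has conditional probability at least $1/k!$. Hence, the event has probability at least $(2^{-r-2}/k!)^N=\Omega(2^{-Nr})$.

We claim that on this event $\rho$ induces the order $x_1,\dots,x_k$. Indeed, let $\set{x,y}\in E_i\setminus E_{i-1}$. The maps $\theta_1,\dots,\theta_{i-1}$ agree on $x$ and $y$. So, the labels of $x$ and $y$ agree at all stages $(i',j,J)$ with $i'<i$, and their second components agree at all stages $(i,j,J)$. Their first components agree for $j<j_i$ by (i), and for $j=j_i$ and $J\ne J_i$ by (ii) and (b). Thus, $x$ and $y$ are compared at the stage $(i,j_i,J_i)$, where they are put in the desired order.

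It remains to take a union bound. For a fixed plan, the event depends on $X$ and its order only through the data
\[
j_i,\qquad J_i,\qquad\theta_i(x_l)[j_i],\qquad H_{J_i\cup\set{j_i}}(\theta_{i'}(x_l)),
\]
where $i\in[p]$, $i'<i$, and $l\in[k]$. Since $r_{s,u+1}=18Nr$, it follows from~\eqref{eq:length} and $\log_2D_s\le\ell_s=\cO(L2^{-r_{s,u+1}})$ that these data can be written with $\cO(L2^{-3Nr})$ bits. So, there are only $2^{\cO(L2^{-3Nr})}$ different events, each of probability $\Omega(2^{-Nr})$. If we take $CL2^{-2Nr}$ independent samples of $\rho$, rounded up, for a large constant $C$, then with positive probability each of these events occurs for some sample. Fix such a family of samples for every plan.

By Lemma~\ref{lem:order}, the union of these families $2^{k-1}$-shatters every subset of size $k$. By~\eqref{eq:maps}, there are at most $N2^{Nr_{s,u}}$ plans with given $s$ and $u$. The union therefore has size
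\[
\sum_{s,u}\cO\bigl(L2^{-Nr_{s,u}}\bigr)=\cO(L2^{-a})=\cO(L^{1-c_k}).\qedhere
\]
\end{proof}

Our main theorem now follows by combining the bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two cases follow from Theorems~\ref{thm:upper} and~\ref{thm:gmt}. For $k\ge12$, Theorems~\ref{thm:range} and~\ref{thm:upper} place $f_k(n,2^{k-1})$ strictly between the regimes $\Theta(\sqrt{\log n})$ and $\Theta(\log n)$. Finally, given $k_i$, Theorem~\ref{thm:top} lets us choose $k_{i+1}>k_i$ for which the exponent of the lower bound exceeds $1-c_{k_i}$.
\end{proof}

\section{Open Problems}\label{sec:open}

We now know exactly when $f_k(n,t)=\Theta(\log n)$, and that infinitely many regimes lie below it. However, we have not determined the precise order of growth in any of the new regimes. Even for $t=2^{k-1}$ our bounds are far apart: Theorem~\ref{thm:top} shows that $c_k\le2^{-\Omega(\sqrt{k/\log k})}$ is necessary, but the constant from our construction is much smaller than this.

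\begin{question}
Is there an absolute constant $C$ such that Theorem~\ref{thm:upper} holds with $c_k=2^{-k^C}$?
\end{question}

It is also unclear where the regime $\Theta(\sqrt{\log n})$ ends. For large $k$, Theorems~\ref{thm:gmt} and~\ref{thm:range} place its last value of $t$ between $k$ and $k^{\cO(\sqrt k)}$.

\begin{question}
What is the largest $t$ with $f_k(n,t)=\cO(\sqrt{\log n})$? Does a fifth regime already occur for $k=5$?
\end{question}

\end{document}
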